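# Alternating links and rational balls beyond cube tilings: the sharp threshold 9/16

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greene and Owens proved that four conditions are equivalent for an alternating link of normalized determinant 1: the link is χ-ribbon, it is χ-slice, its branched double cover bounds a rational homology ball, and its flow lattice is cubiquitous. We prove this equivalence, together with a recursive classification, whenever the normalized determinant exceeds 9/16. We show that 9/16 is optimal. We also prove their conjecture on ribbon cobordisms whenever the ratio of normalized determinants exceeds 9/16.

## 1. Introduction

Let $L$ be a non-split alternating link with branched double cover $\Sigma(L)$. Let $G$ be the black Tait graph of a reduced alternating diagram, coloured as in [GO], and let $\Lambda(L)$ be its lattice of integer flows. The *normalized determinant* is
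$$\operatorname{nd}(L)=\det\Lambda(L)\,/\,4^{\operatorname{rk}\Lambda(L)} .$$
The link is *χ-slice* if it bounds a smooth surface in $B^4$, not necessarily orientable, with $\chi=1$ and no closed components. It is *χ-ribbon* if the surface can be chosen without local maxima.

A sublattice of $\Lambda\oplus\mathbb Z^r$ is *cubiquitous* if it meets $x+\{0,1\}^r$ for every $x\in\Lambda\oplus\mathbb Z^r$. A lattice is cubiquitous if it has such an embedding with $\Lambda=0$.

### Previous results

If $\Sigma(L)$ bounds a rational homology ball, then $\Lambda(L)$ is cubiquitous, and hence $\operatorname{nd}(L)\le1$ ([GJ], [GO, Theorem 1]). Greene and Owens conjectured that cubiquity is also sufficient [GO, Conjecture 2]. Their main theorem [GO, Theorem 3] proves this, and classifies the links, when $\operatorname{nd}(L)=1$. Its proof rests on Hajós's theorem on cube tilings.

The other results I know of concern particular families: two-bridge links [Li], closures of 3-braids [BS], and connected sums of torus links [CSSSZ]. I know of no general result covering a range of values $\operatorname{nd}<1$.

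### New results

A signed plane graph determines a link diagram, with the positive edges giving the crossings of the alternating convention. Suppose a positive edge $ab$ and a negative edge $ad$, with $b\ne d$, are consecutive around $a$. A *tongue move* does three things inside that corner:

- it subdivides $ab$ by a new vertex $c$;
- it replaces the negative edge $ad$ by a negative edge $cd$;
- it adds a positive edge $bd$, so that $cbd$ bounds a face.

*Tongue graphs* are the signed plane graphs generated, by one-point unions and tongue moves, from a single vertex and the digon with one edge of each sign.

**Theorem A.** *Suppose $\operatorname{nd}(L)>9/16$. The following are equivalent:*

1. *$L$ is χ-ribbon;*
2. *$L$ is χ-slice;*
3. *$\Sigma(L)$ bounds a rational homology ball;*
4. *$\Lambda(L)$ is cubiquitous;*
5. *$G$ is obtained from a tongue graph by deleting its negative edges.*

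**Theorem B.** *There is an alternating link $L_*$ with $\operatorname{nd}(L_*)=9/16$ such that $\Sigma(L_*)$ bounds a rational homology ball but $L_*$ is not χ-slice.*

A *ribbon cobordism* is a rational homology cobordism built from 1- and 2-handles.

**Theorem C.** *Let $L_1,L_2$ be non-split alternating links with $\operatorname{nd}(L_2)>\frac9{16}\operatorname{nd}(L_1)$. There is a ribbon cobordism from $\Sigma(L_1)$ to $\Sigma(L_2)$ if and only if $\Lambda(L_2)$ has a cubiquitous embedding in some $\Lambda(L_1)\oplus\mathbb Z^r$.*

The "only if" part is [GO, Theorem 4]. The "if" part is [GO, Conjecture 6] in this range. It was proved in [GO, Theorem 7] for pairs of prime χ-slice links with $\operatorname{nd}=1$; the general case $\operatorname{nd}(L_1)=\operatorname{nd}(L_2)$ was left open there. We do not settle either conjecture outside the stated ranges.

No nontrivial knot has $\operatorname{nd}=1$, since knots have odd determinant. Theorem A does apply to knots, and proves the slice–ribbon conjecture for alternating knots with $\operatorname{nd}>9/16$.

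**Example.** Join $k\ge3$ digons at one vertex, with signs alternating around it, and perform a tongue move between each pair of neighbouring digons. The positive edges form the graph $W_k$, a wheel with $k$ spokes, each subdivided once. Its flow lattice is spanned by the vectors $2e_i-e_{i+1}$, $i\in\mathbb Z/k$. So $W_k$ gives a ribbon knot with $\operatorname{nd}=(1-2^{-k})^2$.

### Method

Hajós's theorem is not used. We show that the Laplacian of $G$ is a sum of squares of vectors of norm 2 or 4 (§4). We then show that the vectors of norm 2 can be drawn as disjoint arcs in the plane (§§5–6). These arcs give the ribbon bands.

The use of lattice gluing together with Elkies's theorem comes from [Gr]. Counting coordinates of an embedding goes back to [Li]. Finding bands from factorizations of Goeritz matrices is the idea of [OSw]. Tongue moves come from the theory of almost alternating diagrams [Ts].

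## 2. Preliminaries

Graphs may have parallel edges. They have no loops, except for the graph $G_0$ in §4. A 2-connected graph has at least three vertices.

For $G=(V,E)$, the boundary map $\partial:\mathbb R^E\to\mathbb R^V$ sends an edge directed from $x$ to $y$ to $x-y$. The flow lattice is $F(G)=\mathbb Z^E\cap\ker\partial$, and the cut lattice $C(G)$ is its orthogonal complement in $\mathbb Z^E$. Orientations of $G$ are vectors in $\{\pm1\}^E$. We regard elements of $\mathbb Z^V$ as linear forms on potentials $\phi:V\to\mathbb R$, and put
$$Q_G=\sum_{xy\in E}(x-y)^2 .$$

A vector $\xi\in K^*$ is *characteristic* for an integral lattice $K$ if $\xi\cdot x\equiv|x|^2\pmod 2$ for all $x\in K$. We use the following facts.

**(F1)** Let $K$ be a primitive sublattice of a unimodular lattice $M$. Then $\det K=\det K^\perp$. Orthogonal projection maps $M$ onto $K^*$, and maps the characteristic vectors of $M$ onto those of $K$ [Gr, §2].

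**(F2)** A positive definite unimodular lattice of rank $n$ whose characteristic vectors all have norm at least $n$ has an orthonormal basis [El].

**(F3)** Every characteristic vector of $F(G)$ is congruent modulo $2F(G)$ to the projection of an orientation [Gr, Corollary 3.4]. Equivalently, every characteristic vector of $\mathbb Z^E$ is congruent modulo $2F(G)+2C(G)$ to an orientation.

**(F4)** Write $Y(S)$ for the branched double cover of the link of a connected signed plane graph $S$. If all edges of $G$ are positive, then $Y(G)$ depends only on $F(G)$ [Gr, Theorems 1.1 and 1.2].

One-point unions of signed plane graphs give connected sums of links. Deleting an edge, or splitting a vertex in two in the plane, is a band move. A band move lifts to a 2-handle attachment on the double cover.

**Lemma 2.1.** *A tongue graph with $k$ negative edges represents the unlink with $k+1$ components.*

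*Proof.* This holds for the vertex and the digon, and it is preserved by one-point unions. A tongue move is a Reidemeister II move, creating parallel edges $bd$ of opposite signs, followed by a Reidemeister III move. The latter replaces the triangle with $ab$ positive and $ad,bd$ negative by a star centred at $c$. ∎

## 3. Systems of chords and quads

A *chord* is a vector $a-b$ with $a\neq b$ in $V$. Its only *side* is the pair $ab$.

A *quad* $(ab|cd)$ is a vector $a+b-c-d$ on four distinct vertices. Its *sides* are $ac,cb,bd,da$, and its *diagonals* are $ab,cd$. Overall signs of chords and quads are immaterial. We have
$$(a+b-c-d)^2=(a-c)^2+(c-b)^2+(b-d)^2+(d-a)^2-(a-b)^2-(c-d)^2. \tag{1}$$

A *system* on $G$ is a family of chords and quads $\gamma_j$, called its *columns*, with $Q_G=\sum\gamma_j^2$. By (1), this says exactly that on every pair of vertices
$$\#\text{sides}=\#\text{diagonals}+\#\text{edges}. \tag{2}$$
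The degree of a vertex equals the number of columns containing it. If there are $r$ quads and $\rho$ chords, then $|E|=2r+\rho$.

A linear order on $V$ is *admissible* if the signs of every quad alternate along it. Reversing or cyclically rotating an admissible order gives another. Put $O_{xy}=-O_{yx}=1$ for $x<y$; this defines an acyclic orientation $O$ of $G$.

The *pattern* $\sigma\in\{\pm1\}^r$ of an admissible order is given, for $T=(ab|cd)$, by
$$\sigma_T=\tfrac12(O_{ac}+O_{cb}+O_{bd}+O_{da}).$$
This sign records the direction of the cycle $acbd$ in the cyclic order. It determines, and is determined by, the cyclic order of any three vertices of $T$.

A system is *rich* if more than half of the $2^r$ patterns occur. Every subfamily of its quads then has the same property.

**Lemma 3.1.** *Let $Q_G=\sum\gamma_j^2$ with $\gamma_j\in\mathbb Z^V$. Let $O$ be an acyclic orientation with $\partial O=\sum\epsilon_j\gamma_j$, where $\epsilon_j=\pm1$. Then the support of each $\gamma_j$ lies on a directed path, along which the nonzero entries of $\epsilon_j\gamma_j$ read $+1,-1,+1,\dots$.*

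*Proof.* Partially order $V$ by directed paths, and let $D$ be a down-set. All edges between $D$ and its complement leave $D$. So $(\partial O)(1_D)=Q_G(1_D)$, that is,
$$\sum\epsilon_j\gamma_j(1_D)=\sum\gamma_j(1_D)^2 .$$
Hence $\epsilon_j\gamma_j(1_D)\in\{0,1\}$ for every $j$.

Suppose $x,y$ are incomparable vertices in the support of $\gamma_j$. Let $D$ consist of the vertices strictly below $x$ or strictly below $y$. Two of the values of $\gamma_j$ on the down-sets $D$, $D\cup\{x\}$, $D\cup\{y\}$, $D\cup\{x,y\}$ differ by at least 2, a contradiction. So the support is a chain, and the partial sums of $\epsilon_j\gamma_j$ along it lie in $\{0,1\}$. ∎

**Lemma 3.2.** *Given a system and an admissible order, let $\epsilon_j$ be the entry of $\gamma_j$ at its first vertex. Then, with primes referring to a second admissible order,*
$$\partial O=\sum\epsilon_j\gamma_j,\qquad O\cdot O'=\sum\epsilon_j\epsilon_j'+\sigma\cdot\sigma'.$$

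*Proof.* By (2), a sum over edges equals the sum over sides minus the sum over diagonals. So we may work one column at a time, and chords are immediate.

For a quad $\gamma=(ab|cd)$, apply the orthogonal matrix
$$\frac12\begin{pmatrix}1&1&1&1\\1&-1&1&-1\\1&1&-1&-1\\-1&1&1&-1\end{pmatrix}$$
to values on $(ac,cb,bd,da)$. It sends the values of $O$ to $(\sigma_\gamma,\epsilon,O_{ab},O_{cd})$. It sends the differences of a potential $\phi$ to $(0,\gamma(\phi),\phi(a)-\phi(b),\phi(c)-\phi(d))$. Taking inner products gives both identities. ∎

**Corollary 3.3.** *In a rich system, every column lies in one block of $G$. If $\{p,q\}$ separates two vertices $h,h'$ of a column, then $\{p,q\}$ and $\{h,h'\}$ interlace in every admissible order.*

*Proof.* By Lemmas 3.1 and 3.2, two vertices of a column are joined by a monotone path in any admissible order. Rotating the order so that a third vertex comes first shows that this vertex does not separate them. Rotating so that $p$ comes first shows that $q$ lies between $h$ and $h'$. ∎

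## 4. From cubiquity to a rich system

**Proposition 4.1.** *Let $G$ be connected, and let $\Lambda$ be a positive definite integral lattice without unit vectors. Suppose $F=F(G)\subset\Lambda\oplus\mathbb Z^r$ is cubiquitous of index $m>2^{r-1}$.*

*Then $G$ carries a system with exactly $r$ quads. Its chords form a graph $R$ on $V$ with $r+1$ components and $F(R)\cong\Lambda$. If $m>\frac34\,2^r$, the system is rich.*

*Proof.* **Step 1: a second orthonormal basis of $\mathbb R^E$.** View $W=\mathbb Z^r$ inside $F\otimes\mathbb R\subset\mathbb R^E$. Let $\pi$ be the orthogonal projection onto $W\otimes\mathbb R$, and let $\pi'=1-\pi$.

By cubiquity, every coset of $F$ meets $\{0,1\}^r$. So $F+W=\Lambda\oplus W$, and $K=F\cap W$ has index $m$ in $W$. Also $K=\mathbb Z^E\cap(W\otimes\mathbb R)$, so $K$ is primitive in $\mathbb Z^E$, with determinant $m^2$. Put
$$N=\{x\in\mathbb Z^E:\pi x\in W\},\qquad U=\pi'N .$$
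Then $F\subset N$. By (F1), $\pi N=W$ and $[\mathbb Z^E:N]=m$.

The lattice $U$ is integral, because $\pi'x\cdot\pi'y=x\cdot y-\pi x\cdot\pi y$. Moreover
$$U/K^\perp\cong N/(K\oplus K^\perp)\cong W/K$$
has order $m$, and $\det K^\perp=m^2$. So $U$ is unimodular.

If $\xi$ is characteristic for $\mathbb Z^E$ and $x\in N$, then
$$(\pi\xi\cdot\pi x-|\pi x|^2)+(\pi'\xi\cdot\pi'x-|\pi'x|^2)\in2\mathbb Z .$$
Thus $\pi\xi$ is characteristic for $W$ if and only if $\pi'\xi$ is characteristic for $U$.

By (F1) applied to $K^\perp$, every characteristic vector of $U$ has the form $\pi'\xi$ for such a $\xi$. By cubiquity we can change $\xi$ by an element of $2K$ so that $\pi\xi\in\{\pm1\}^r$. Then $|\pi'\xi|^2\ge|E|-r=\operatorname{rk}U$. By (F2), $U$ has an orthonormal basis $\{u_j\}$.

Let $\mathcal K$ be the set of vectors characteristic for both $\mathbb Z^E$ and $U\oplus W$. It is a coset of $2N$. An orientation in $\mathcal K$ has norm $|E|$, so all its coordinates in $U\oplus W$ are $\pm1$.

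**Step 2: the trace.** Put $\gamma_j=\partial u_j$. These lie in $\partial U=\partial N\subset\mathbb Z^V$. Since $C(G)\subset U$, we have $Q_G=\sum\gamma_j^2$.

The kernel of $\partial$ on $U$ is $\pi'F=\Lambda$, so no $\gamma_j$ vanishes. The entries of each $\gamma_j$ sum to zero, so its norm is even. There are $|E|-r$ vectors $\gamma_j$, and $Q_G$ has trace $2|E|$. Hence
$$\sum(|\gamma_j|^2-2)=2r. \tag{3}$$
So the number $t$ of $\gamma_j$ that are not chords satisfies $t\le r$.

**Step 3: contracting the chords.** Let $R$ be the graph formed by the $\gamma_j$ that are chords. Form $G_0$ from $G$ by identifying the vertices in each component of $R$. Let $F_0,C_0\subset\mathbb Z^E$ be the flow and cut lattices of $G_0$.

Clearly $C_0\subset N\cap U$. If $x\in F_0$, then $\partial x$ is an integer combination of chords. So $\partial x\in\partial N$, and $x\in N+F=N$. Thus $F_0\subset N$.

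Let $\pi_0$ be the projection onto $C_0\otimes\mathbb R$, and put $\bar C=U\cap(C_0\otimes\mathbb R)$. The map $\pi_0$ kills $W$, and it kills each $u_j$ for which $\gamma_j$ is a chord. By (F1), $\pi_0N=\pi_0U=\bar C^*$. Since $F_0\subset N$,
$$[\bar C:C_0]=[C_0^*:\bar C^*]=[\mathbb Z^E:N]=m .$$

Therefore $\pi_0\mathcal K$, which is a coset of $2\bar C^*$, consists of $m\det\bar C$ cosets of $2C_0$. By (F3) for $G_0$, each of them contains $\pi_0O$ for some orientation $O\in\mathcal K$. But $\pi_0O$ is determined by $t$ signs. So
$$m\det\bar C\le2^t\le2^r<2m .$$
Hence $t=r$ and $\det\bar C=1$. By (3), every $\gamma_j$ that is not a chord has norm 4, and is therefore a quad.

Being unimodular, $\bar C$ is an orthogonal summand of $U$. So it is spanned by some number $s$ of the $u_j$, all belonging to quads. The same count now gives $m\le2^s$, so $s=r$. Thus $\operatorname{rk}C_0=r$, and $R$ has $r+1$ components.

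Finally, $\Lambda=U\cap\ker\partial$ is orthogonal to $\bar C$. So it lies in the span of the $u_j$ belonging to chords, and it equals $F(R)$.

**Step 4: richness.** Assume $m>\frac34 2^r$. The set $\{\pm1\}^r$ meets exactly $m$ classes modulo $2K$. So at least $2m-2^r>2^{r-1}$ of its elements $\eta$ are alone in their class. Fix such an $\eta$.

An acyclic orientation of $R$ gives a characteristic vector $\xi_1$ of $\Lambda$ with $\xi_1\cdot\lambda<|\lambda|^2$ for all nonzero $\lambda\in\Lambda$. We claim that
$$(\xi_1+\eta)\cdot f<|f|^2\quad\text{for all nonzero } f\in F. \tag{4}$$
The weak inequality is clear. Equality forces $f\in K$ and $\eta-2f\in\{\pm1\}^r$, contrary to the choice of $\eta$.

By (F3), some orientation $O$ projects to $\xi_1+\eta-2f$ with $f\in F$. Since $O\cdot f\ge-|f|^2$, (4) gives $f=0$. A directed cycle would violate (4), so $O$ is acyclic.

As $\pi O=\eta$, we have $O\in\mathcal K$. So $O=\eta+\sum\epsilon_ju_j$ with $\epsilon_j=\pm1$. By Lemma 3.1, any linear extension of $O$ is admissible, and its signs in Lemma 3.2 are these $\epsilon_j$. For two choices $\eta,\eta'$, Lemma 3.2 then gives $\sigma\cdot\sigma'=\eta\cdot\eta'$. So distinct choices give distinct patterns. ∎

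## 5. Rich tight systems

A system on a connected graph is *tight* if it has $|V|-1$ columns. The columns then form a basis of the real vectors with sum zero, and $\operatorname{rk}F(G)=r$. The system of Proposition 4.1 is tight when $\Lambda=0$. By Corollary 3.3, a rich tight system restricts to one on each block.

**Throughout this section, $G$ carries a rich tight system and has at least one edge.**

**Lemma 5.1.** *Let $z$ be a real flow and $\lambda\in\mathbb R^r$. If $O\cdot z=\lambda\cdot\sigma$ for all admissible orders, then $|z|=|\lambda|$. In particular, $G$ has no parallel edges.*

*Proof.* By tightness, the vectors $u_j\in C(G)\otimes\mathbb R$ with $\partial u_j=\gamma_j$ are orthonormal. By Lemma 3.2, the projections of the orientations $O$ to $F(G)\otimes\mathbb R$ therefore have the same inner products as their patterns.

The patterns span $\mathbb R^r$, since a hyperplane contains at most half the vertices of a cube. So we obtain an isometry $F(G)\otimes\mathbb R\to\mathbb R^r$, and it sends $z$ to $\lambda$. The difference of two parallel edges would be a nonzero flow with $\lambda=0$. ∎

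Call a vertex *free* if it lies on no chord.

**Lemma 5.2.**

(a) *No two quads share three vertices.*

(b) *For a quad $T$ and a vertex $z\notin T$, at most two other quads have at least three vertices in $T\cup\{z\}$.*

(c) *Free vertices have degree at least 3, and at most two of them have degree 3.*

*Proof.* (a) Two such quads would realize at most 2 of their 4 patterns.

(b) The sign $\sigma_T$ and the position of $z$ in the cyclic order of $T$ determine the signs of all these quads. With three other quads, at most 8 of 16 patterns would occur.

(c) Let $v$ be free. By (2), each diagonal at $v$ is a side of another quad at $v$. Following this relation gives a cyclic sequence of distinct quads
$$T_i=(vy_i\,|\,y_{i-1}t_i),\qquad i\in\mathbb Z/\ell,\quad 2\le\ell\le\deg v .$$
By (a), $\ell\ge3$.

Suppose $\deg v=3$. The three triples $(v,y_{i-1},y_i)$ cannot all have the same cyclic orientation. This excludes a set $B_v$ of patterns, of density $1/4$, given by two opposite sign vectors on $T_1,T_2,T_3$.

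We claim that two free vertices $x,y$ of degree 3 share at most one quad. Otherwise, by (a), they share quads of the form $T'=(xy|cd)$ and $T=(xx'|yy')$, and no others. The third quad at $x$ contains $x,x'$ and, say, $c$. The third quad at $y$ contains $y,y'$ and one of $c,d$. By (b), it contains $d$.

Fix $\sigma_T$. The sign $\sigma_{T'}$ specifies which of $c,d$ lies on the arc between $x$ and $y$ that avoids $x',y'$. If $c$ does, the sign of the third quad at $x$ is determined. If $d$ does, the sign of the third quad at $y$ is determined. So at most 8 of 16 patterns occur on these four quads. This proves the claim.

Hence $B_x\cap B_y$ has density $1/16$. Three free vertices of degree 3 would exclude a set of density at least $\frac34-\frac3{16}>\frac12$, contradicting richness. ∎

We next use Kron reduction. Let $H$ be a connected graph and $X\subset V(H)$. Minimizing $Q_H$ over the values outside $X$ gives a form
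$$\sum_{\{x,y\}\subset X}\kappa_{xy}(x-y)^2 .$$
Here $\kappa_{xy}$ is at least the number of edges $xy$. It is strictly larger if some path of length at least 2 joins $x$ to $y$ with no interior vertex in $X$. This follows by eliminating one vertex at a time.

In a tight system the columns are independent coordinates. So if $|X|-1$ columns are supported in $X$, the reduction of $Q_G$ to $X$ is the sum of their squares.

Call two chords *partners* if they are the two diagonals of a quad.

**Lemma 5.3.** *Let $G$ be 2-connected. Then distinct chords are disjoint, and each chord has at most one partner. If $ad$ and $hh'$ are partners, every path from $a$ to $d$ meets $\{h,h'\}$.*

*Proof.* Given chords $ad$ and $a'd$, the reduction to $\{a,a',d\}$ has $\kappa_{aa'}=0$. So $d$ would be a cut vertex.

For partners $ad$ and $hh'$, identity (1) shows that the reduction to their four vertices is the 4-cycle $ahdh'$. So $\kappa_{ad}=0$, which gives the last assertion.

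If $ad$ had two partners, the reduction to the six vertices involved would have $\kappa_{ad}=-1$. ∎

A *separation* is a partition $V=X_1\sqcup X_2\sqcup\{p,q\}$ with $X_1,X_2$ nonempty and no edges between them. Let $G_i$ consist of the edges meeting $X_i$. A column is *mixed* if it meets both $X_1$ and $X_2$. The separation is *pure* if no column is mixed.

**Lemma 5.4.** *Let $G$ be 2-connected, and fix a separation.*

(a) *The mixed columns come in pairs, each consisting of a chord $hh'$ and the quad $(hh'|pq)$.*

(b) *The vertices $p,q$ are not adjacent.*

(c) *Suppose the separation is pure. After possibly exchanging indices, the columns meeting $X_1$, together with a new chord $pq$, form a rich tight system on $G_1$. The other columns form one on $G_2+pq$. Both graphs are 2-connected.*

*Proof.* (a) Group the mixed columns into *clusters*, by the equivalence relation generated by sharing a vertex of $X_1\cup X_2$. Fix a cluster.

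In any admissible order, read cyclically, $p$ and $q$ cut the circle into two arcs. By Corollary 3.3, the cluster's vertices in $X_1$ lie on one arc and its vertices in $X_2$ lie on the other. Which arc is which determines the sign of every quad in the cluster that contains $p$ or $q$. By richness, there is at most one such quad.

Let $\gamma^i$ be the restriction of a column $\gamma$ to $X_i$, and let $s_i$ be the sum of its entries. Since no edge joins $X_1$ to $X_2$, summing over the cluster gives
$$\sum\gamma^1\otimes\gamma^2=0 .$$
Consequently
$$\sum s_1s_2=0,\qquad \sum s_2\gamma^1=0,\qquad \sum s_1\gamma^2=0. \tag{5}$$

Say a quad has type $(n_1,n_2)$ if it has $n_i$ vertices in $X_i$. Because signs alternate:

- a quad of type $(1,1)$ has the form $(hh'|pq)$, and $s_1s_2=1$;
- chords, and quads of type $(3,1)$ or $(1,3)$, have $s_1s_2=-1$;
- $s_i=0$ whenever $n_i=2$.

Suppose the cluster has no quad of type $(1,1)$. The first equation of (5) excludes chords and types $(3,1),(1,3)$. The other two equations then exclude the single possible quad of type $(2,1)$ or $(1,2)$.

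Suppose instead that the cluster contains $(hh'|pq)$. Then it has no quad of type $(2,1)$ or $(1,2)$, and it has exactly one column with $s_1s_2=-1$. The last two equations of (5) force this column to be the chord $hh'$.

In either case, any remaining columns have type $(2,2)$ and satisfy $\sum\gamma^1\otimes\gamma^2=0$ on their own. Let $f$ be the position function of an admissible order starting at $p$. Each quad of type $(2,2)$ has $\gamma^1(f)\gamma^2(f)>0$. So there are none.

(b) Let the mixed quads be $T_j=(h_jh_j'|pq)$ for $1\le j\le k$, with $h_j\in X_1$. The vertices $h_j,h'_j$ are distinct by Lemma 5.3. Let $Z_i$ consist of the other vertices of $X_i$, and let $A_i$ be the set of unmixed columns meeting $X_i$.

The restrictions of the columns in $A_i$ span $\mathbb R^{Z_i}$, so $|A_i|\ge|Z_i|$. By tightness, $|A_1|+|A_2|\le|Z_1|+|Z_2|+1$. So we may assume that the restrictions of $A_1$ form a basis of $\mathbb R^{Z_1}$.

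Applying (2) to all pairs other than $pq$ gives, for some integer $\mu$,
$$Q_{G_1}=\sum_{\gamma\in A_1}\gamma^2+\sum_{j=1}^k\big((p-h_j)^2+(h_j-q)^2\big)+\mu(p-q)^2. \tag{6}$$
Minimizing over the values on $Z_1$ removes the first sum. So $\mu\ge0$, by Kron reduction.

Let $\phi$ minimize $Q_{G_1}$ subject to $\phi(p)=1$ and $\phi(q)=0$. Then $\gamma(\phi)=0$ for $\gamma\in A_1$, and $\phi(h_j)=\frac12$. The minimum is $\kappa=\mu+k/2$, which is positive because $G_1$ is connected. The gradient $\iota$ of $\phi$ on $G_1$ satisfies $|\iota|^2=\kappa$ and $\partial\iota=\kappa(p-q)$.

Suppose there is an edge $e$ from $p$ to $q$. Then $z=\iota-\kappa e$ is a flow with $|z|^2=\kappa+\kappa^2$. Computing from (6) column by column, as in Lemma 3.2, gives
$$O\cdot z=\tfrac12\sum_j(O_{ph_j}+O_{h_jq}+O_{qp})=\tfrac12\sum_j\pm\sigma_{T_j},$$
with signs independent of the order. By Lemma 5.1, $\kappa+\kappa^2=k/4\le\kappa/2$. This is impossible.

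(c) Here $k=0$, and (6) holds with $\mu\ge1$. The $|X_2|+1$ columns outside $A_1$ form a rich tight system on $G_2$ with $\mu$ edges $pq$ added. So $\mu=1$, by Lemma 5.1.

The graph $G_2+pq$ is 2-connected because $G$ is. A cut vertex of $G_1$ would separate the ends of the chord $pq$, contrary to Corollary 3.3. ∎

### Tongues

Let $G$ be 2-connected. By Lemmas 5.2(c) and 5.3, a vertex $c$ of degree 2 lies in one chord $cd$ and one quad. By (2), the quad is $T=(ab|cd)$, where $a,b$ are the neighbours of $c$. Call the path $(a,c,b,d)$ a *tongue* if $bd$ is an edge.

If $\deg d\le3$, there is such a tongue. This is clear when $\deg d=2$. When $\deg d=3$, the third column at $d$ is a quad. By (2), its diagonal at $d$ is $da$ or $db$; say it is $da$. By Lemma 5.2(a) this quad avoids $b$, so $bd$ is an edge.

From $|V|=r+\rho+1$ and $|E|=2r+\rho$ we get
$$\sum_{\text{chords }cd}(6-\deg c-\deg d)+\sum_{v\text{ free}}(4-\deg v)=4. \tag{7}$$
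The second sum is at most 2, by Lemma 5.2(c). So some chord has $\deg c+\deg d\le 5$, and a tongue exists.

To *undo* a tongue, delete $bd$ and replace the path $acb$ by an edge $ab$. Replace the columns $T$ and $c-d$ by the chord $a-d$. By (1), this gives a rich tight system on the new graph $G'$.

Any cut vertex of $G'$ separates $b$ from $d$. Since $ab$ is an edge and $ad$ is a chord, Corollary 3.3 shows that **only $a$ can be a cut vertex of $G'$**.

## 6. Drawing the chords

Let $G$ be a plane graph with a rich tight system. A *drawing* adds all the chords to $G$ as negative edges, without crossings. If $G$ is 2-connected, a drawing amounts to assigning to each chord a face containing its ends, so that no two chords assigned to the same face interlace on its boundary.

**Lemma 6.1.** *Let $G$ be 2-connected.*

(a) *If adjacent vertices lie on a face, then the edge joining them lies on that face.*

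(b) *Suppose two chords interlace on a face $\Phi$, and the ends of one of them lie on another face $\Phi'$. Then they are partners, and the ends of both lie on $\Phi'$.*

(c) *If a drawing exists and the ends of a chord $g$ lie on $\Phi$, then some drawing puts $g$ in $\Phi$.*

*Proof.* (a) Otherwise, as $G$ has no parallel edges, the two vertices give a separation. This contradicts Lemma 5.4(b).

(b) Let the chords be $ad$ and $hh'$, with $a,d$ on $\Phi'$. A closed curve through $a,\Phi,d,\Phi'$ gives a separation in which $hh'$ is mixed. By Lemma 5.4(a), the chords are partners. By Lemma 5.3, both arcs of $\partial\Phi'$ from $a$ to $d$ meet $\{h,h'\}$.

(c) Suppose $g$ is drawn in $\Phi'\ne\Phi$, and move it to $\Phi$. By (b), only its unique partner $g'$ can interlace it there. If $g'$ does, move $g'$ to $\Phi'$. By (b) again, the only chord that could interlace $g'$ there is $g$, which has been moved. ∎

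**Proposition 6.2.** *Every 2-connected plane graph with a rich tight system has a drawing.*

*Proof.* Let $G$ be a counterexample with as few vertices as possible.

**Step 1: $G$ has no pure separation.** Suppose it has one, and take $G_1,G_2$ as in Lemma 5.4(c). Applying Lemma 5.4(b) to $G_2+pq$ shows that $X_2$ induces a connected graph. So $G_2$ lies in a single face $\Phi$ of $G_1$.

By minimality and Lemma 6.1(c), $G_1$ has a drawing with $pq$ in $\Phi$. The graph $G_2+pq$ also has a drawing. Gluing the two along $pq$ and erasing $pq$ gives a drawing for $G$, a contradiction.

**Step 2: $G$ has at least two tongues with $\deg d=3$.** Suppose a chord $cd$ has both ends of degree 2, with quad $(ab|cd)$. Then $X_1=\{c,d\}$ gives a pure separation, unless $V=\{a,b,c,d\}$. In that case $G$ is a 4-cycle with chords $ab$ and $cd$, and we can draw one in each face.

So there is no such chord. By (7), at least two chords have end degrees 2 and 3. Let $(a_i,c_i,b_i,d_i)$ be the tongues of all such chords, with quads $T_i$. Let $G_i'$ be the plane graph obtained by undoing the $i$-th tongue.

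Each $G_i'$ is 2-connected. Otherwise, let $X$ be the vertex set of the component of $G_i'-a_i$ containing $d_i$. Since $d_i$ has two neighbours in $G_i'$, the set $X\setminus\{d_i\}$ is nonempty. By Corollary 3.3, it gives a pure separation of $G$ at $\{a_i,d_i\}$.

Chords of $G_i'$ are therefore disjoint, so $a_i$ is free in $G$. In particular the quads $T_i$ are distinct.

The edges $b_id_i$ are also distinct. Indeed, if $b_1d_1=b_2d_2$, then $T_2$ would contain both $d_1$ and $b_1$. But the second quad at $d_1$ avoids $b_1$. Thus each of these tongues survives the undoing of any other.

**Step 3: the edges $b_ic_i$ and $b_id_i$ are not consecutive around $b_i$.** Suppose they are. Then the face of $G_i'$ that contained the edge $b_id_i$ has the edge $a_ib_i$ on its boundary. By minimality and Lemma 6.1(c), $G_i'$ has a drawing with $a_id_i$ in that face. No other chord ends at $a_i$. So a tongue move produces a drawing for $G$, a contradiction.

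**Step 4: the tongues cross at a common vertex.** Since $G_2'$ has a drawing, $c_1$ and $d_1$ lie on a common face of $G_2'$. This face contains the edge $c_1b_1$, as $c_1$ has degree 2. By Lemma 6.1(a), it also contains the edge $b_1d_1$. So these two edges are consecutive around $b_1$ in $G_2'$.

By Step 3, the edge $b_2d_2$ must end at $b_1$ and lie immediately between $b_1c_1$ and $b_1d_1$. The same holds for every ordered pair of indices.

Since the edges $b_id_i$ are distinct, we get $b_1=b_2$; call this vertex $b$. The vertices $c_1,d_2,d_1,c_2$ are consecutive neighbours of $b$, in this order. A third index would require $d_3$ to be next to $d_1$ in this rotation. So there are exactly two indices.

The positive terms of (7) now total at most 4, so no term is negative. Since $\deg b\ge4$, it follows that $\deg b=4$.

**Step 5: contradiction.** Undo both tongues, obtaining $G''$. In $G''$, the vertex $b$ has degree 2, with edges to $a_1$ and $a_2$. By Lemma 5.1, $a_1\ne a_2$.

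A cut vertex of $G''$ would have to equal both $a_1$ and $a_2$, since either tongue can be undone last. So $G''$ is 2-connected. Hence the quad at $b$ in $G''$ has the form $T_0=(a_1a_2|bb')$.

The face of $G''$ that contained the two deleted edges has $b,a_1,d_2,d_1,a_2$ on its boundary, in this order. So the chords $a_1d_1$ and $a_2d_2$ interlace on it. Since $G''$ has a drawing, the ends of one of them lie on another face. By Lemma 6.1(b), there is a quad $T=(a_1d_1|a_2d_2)$.

Now $T_0,T_1,T_2$ each have at least three vertices in $T\cup\{b\}$. This contradicts Lemma 5.2(b). ∎

**Corollary 6.3.** *A connected plane graph with a rich tight system has a drawing, and every drawing is a tongue graph.*

*Proof.* Columns lie in blocks, so both statements pass to one-point unions. A single edge has one chord, which gives the digon. Existence therefore follows from Proposition 6.2.

For the second statement, induct on the number of vertices. We may assume $G$ is 2-connected. Take a tongue $(a,c,b,d)$. By Lemma 6.1(a), the face of $G$ in which $cd$ is drawn has the path $cbd$ on its boundary. Chords are disjoint, so the triangle $cbd$ is a face of the drawing. Hence the drawing is obtained by a tongue move from a drawing for $G'$. ∎

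**Proof of Theorem A.** The implications (1)⇒(2)⇒(3)⇒(4) are in [GO, §1.1].

Assume (4), with $\Lambda(L)\subset\mathbb Z^r$ of index $m$. Then $\operatorname{nd}(L)=(m/2^r)^2$, so $m>\frac34 2^r$. Proposition 4.1 gives a rich tight system on $G$, and Corollary 6.3 gives (5).

Assume (5), with $k$ negative edges. By Lemma 2.1, $L$ is obtained from the unlink with $k+1$ components by $k$ band moves. This gives a ribbon surface with $\chi=1$, proving (1). ∎

## 7. Ribbon cobordisms

**Proposition 7.1.** *Let $G$ be a connected planar graph with a rich system whose quads are linearly independent modulo its chords. Then the components $R_i$ of the chord graph are planar, and there is a ribbon cobordism from $\#_iY(R_i)$ to $Y(G)$.*

*Proof.* Induct on the number of quads. If there are none, then $G$ equals its chord graph.

Otherwise, use (2) to match each diagonal with a side on the same pair of vertices, using no side twice. Take disjoint copies of all the columns, and glue each diagonal to its matched side. The unmatched sides form a graph $\tilde G$, which maps to $G$ bijectively on edges. The copies of the columns form a system on $\tilde G$. It is rich, because admissible orders pull back, with ties broken arbitrarily.

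Suppose a vertex of $\tilde G$ is formed from $t$ corners of quads and $s$ ends of chords. These are joined by exactly $t$ identifications, one for each diagonal at the vertex. So $s\le1$, and the chords of $\tilde G$ are disjoint.

With the hypothesis, this shows that the columns of $\tilde G$ are linearly independent. So each block of $\tilde G$ carries a rich tight system. Choose a block $A$ with $r_A\ge1$ quads, and let $R_A$ be its set of chords.

Form a graph $H$ on $V$ by deleting the edges of $A$ from $G$ and adding the chords in $R_A$ as edges. Removing the quads of $A$ from the system on $G$ gives a system on $H$. The span of the columns loses $r_A$ dimensions, so $H$ has $r_A+1$ components $H_j$.

By tightness, the graph $(V(A),R_A)$ also has $r_A+1$ components. They map onto the components of $H$, because $G$ is connected. So they map bijectively.

Thus $A$ embeds in $G$. Each $H_j$ meets $A$ either in one vertex, or in the two ends of one chord $g\in R_A$, and in the latter case $g$ is an edge of $H_j$. Replacing $g$ by a path in $A$ shows that $H_j$ is planar. So the induction hypothesis applies to each $H_j$.

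Let $S$ be a drawing for $A$, and put $k=|R_A|$. Attach each $H_j$ to $S$ in the plane at its one or two vertices. In the second case, draw its positive edge $g$ alongside the negative edge $g$ of $S$. Cancelling these pairs by Reidemeister II moves gives a plane embedding of $G$. By (F4), this signed graph has double cover $Y(G)$.

Now detach each of the $k$ doubly attached graphs $H_j$ from one of its two vertices. These $k$ band moves produce a one-point union of $S$ and the $H_j$. By Lemma 2.1 and Corollary 6.3, its double cover is
$$\#^k(S^1\times S^2)\ \#\ \big(\#_jY(H_j)\big).$$

Hence there is a cobordism from $\#_jY(H_j)$ to $Y(G)$ with $k$ 1-handles and $k$ 2-handles. Both ends are rational homology spheres, so it is a ribbon cobordism. Precompose it with the connected sum of the cobordisms given by induction. ∎

**Proof of Theorem C.** Let $\Lambda(L_2)\subset\Lambda(L_1)\oplus\mathbb Z^r$ be cubiquitous of index $m$. Then
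$$(m/2^r)^2=\operatorname{nd}(L_2)/\operatorname{nd}(L_1)>9/16 .$$
The lattice $\Lambda(L_1)$ has no unit vectors, since a reduced Tait graph has no loops. Apply Proposition 4.1 to the Tait graph of $L_2$.

The columns span the vectors with sum zero, and $R$ has $r+1$ components. So the $r$ quads are independent modulo the chords. Proposition 7.1 gives a ribbon cobordism from $\#_iY(R_i)$ to $\Sigma(L_2)$. Since $F(R)\cong\Lambda(L_1)$, the first manifold is $\Sigma(L_1)$, by (F4).

The converse is [GO, Theorem 4]. ∎

## 8. Sharpness: proof of Theorem B

Let $G_*$ consist of the plane 5-cycle $x',y,d,x,y'$ and an inner vertex $c$. Join $c$ to $x'$ and $y'$ by edges, and to $x$ and $y$ by paths $csx$ and $cuy$. Let $L_*$ be the corresponding 11-crossing alternating link.

The four inner faces give the Gram matrix
$$\begin{pmatrix}4&-2&0&-1\\-2&6&-2&0\\0&-2&4&-1\\-1&0&-1&3\end{pmatrix},$$
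which has determinant 144. So $\operatorname{nd}(L_*)=144/256=9/16$.

### The double cover bounds a rational ball

We use the standard surgery diagram for the double cover of a signed plane graph, obtained from the Montesinos trick as in [OSz, §3]. It has a flat 0-framed circle for each vertex other than $c$. For each edge it has a small circle linking the circles of the ends, framed $-1$ for a positive edge and $+1$ for a negative edge. Blowing down an edge circle clasps the two end circles. For an edge at $c$, it only changes a framing.

Blow down all the edge circles for $G_*$. The circle $s$ is then a 2-framed meridian of $x$. Slide it to the outside of the 5-cycle. Attach a 2-handle along the $+1$-framed circle of a new negative edge $sx'$ in the outer face, and blow that circle down.

Now $x'$ has framing 2. The circle $s$ has framing 1, and has clasps of opposite signs with $x$ and $x'$. After a quarter turn, $s$ is the circle of a negative edge $xx'$.

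The result is the diagram of $G'$ together with the negative edge $xx'$, where $G'$ is obtained from $G_*$ by deleting $cx'$ and replacing $csx$ by an edge. The graph $G'$ is $W_3$, with hub $y$ and rim $x,y',c$. The edge $xx'$ is one of the three negative edges of its tongue graph.

Adding the other two negative edges takes two more 2-handles and gives $\#^3(S^1\times S^2)$, by Lemma 2.1. So the rational homology sphere $\Sigma(L_*)$ bounds a 4-manifold with one 0-handle, three 1-handles and three 2-handles. This is a rational homology ball.

### The link is not χ-slice

Number the edges
$$x'y',\ y'c,\ cs,\ sx,\ xy',\ x'c,\ cu,\ uy,\ yx',\ xd,\ dy$$
from 1 to 11. Up to mirror image, $L_*$ has the following Gauss code, in which each component alternates and begins with an overpass:
$$K_1:\ 1,2,3,4,5,1,6,7,8,9;\qquad K_2:\ 4,10,11,8,7,3;\qquad K_3:\ 2,6,9,11,10,5.$$
Call this orientation $o$. Crossings 2, 3, 4, 5 are positive; these are the edges along which both strands run in the same direction. The other crossings are negative. Thus $K_1$ has linking number 0 with both $K_2$ and $K_3$, while $\operatorname{lk}(K_2,K_3)=-1$.

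Suppose $L_*$ bounds a χ-slice surface. This surface has a disk component. Disjoint surfaces in $B^4$ have boundaries with even linking number. So $K_1$ bounds the disk, and $K_2\cup K_3$ bounds a single component with $\chi=0$, which is an annulus.

The Murasugi–Tristram inequality [Co, §2.4] says that for an oriented spanning surface in $B^4$ with Betti numbers $b_0,b_1$,
$$|\operatorname{sign}_\omega|+|\operatorname{null}_\omega-b_0+1|\le b_1$$
at roots of unity $\omega\neq1$ of prime-power order. Here $b_0=2$ and $b_1=1$. So, for some orientation of $L_*$, we have $\operatorname{sign}_\omega=0$ at every such $\omega$ with $\Delta(\omega)\neq0$. We rule out every orientation.

**The orientation $o$.** Let $a_i$ be the arc passing over crossing $i$. The Alexander relation at a positive crossing is
$$a_{\rm out}=t\,a_{\rm in}+(1-t)\,a_{\rm over},$$
with "in" and "out" exchanged at a negative crossing.

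Work over $\mathbb Q[t^{\pm1},(1-t)^{-1}]$. Set $a_7=0$, omit the redundant relation at crossing 2, and write $a_3=\alpha$ and $a_8=\beta$. Crossings 3, 4, 7, 8, 10, 11, 1 give, in turn,
$$a_4=(1-t)\alpha,\quad a_5=(1-t+t^2)\alpha,\quad a_6=t\beta,\quad a_{11}=(1-t)\beta,$$
$$a_{10}=\alpha-t\beta,\quad a_9=t\alpha+(1-2t)\beta,\quad (1-t)a_1=(1-t+t^2)\alpha-t^2\beta .$$
Eliminating $a_2$ between crossings 5 and 6, and substituting into crossing 9, leaves
$$(1+t^2)\alpha=2t\beta,\qquad(2-3t+2t^2)\alpha=(3-5t+3t^2)\beta .$$
The determinant of these two relations is $\pm3(t-1)^2(t^2-t+1)$.

So $e^{i\pi/3}$ is a simple root of the Alexander polynomial, and the signature jumps there. Roots of unity of prime-power order are dense in the circle, so $o$ is ruled out.

**The other orientations.** The reflection of $G_*$ exchanging $x$ and $y$ is induced by a rotation of $S^3$ preserving $L_*$. This rotation preserves the orientation of $K_1$ and reverses those of $K_2$ and $K_3$. Together with overall reversal, it rules out all four orientations that give $K_2,K_3$ the same relative orientation as $o$.

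For those four orientations the ordinary signature is $\pm(4-4)=0$, by the Gordon–Litherland formula [GL]. Indeed, the black surface is definite of rank 4, and crossings 2–5 give the correction term.

The remaining four orientations are obtained by reversing $K_2$. This changes the ordinary signature by $2\operatorname{lk}(K_2,K_1\cup K_3)=\pm2$ [GL]. Since $\det L_*\neq0$, they are ruled out at $\omega=-1$. ∎
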